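\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{sta}[thm]{Statement}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\P{\mathbb P}\def\HH{\mathbb H}
\def\O{\mathcal O}\def\cH{\mathcal H}\def\cE{\mathcal E}\def\cX{\mathcal X}
\def\cY{\mathcal Y}\def\cP{\mathcal P}\def\cU{\mathcal U}\def\cW{\mathcal W}
\def\Om{\Omega}\def\om{\omega}\def\Th{\Theta}\def\Ga{\Gamma}\def\De{\Delta}
\def\ep{\varepsilon}\def\DB{\underline\Omega}
\def\reg{{\rm reg}}\def\sing{{\rm sing}}

\begin{document}
\title{Du Bois Invariants of Generic Deformations of Calabi--Yau and Fano Varieties}
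\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Gorenstein log-canonical Calabi--Yau or Fano $n$-fold, $n\ge3,$ and $S$ an irreducible component of its Kuranishi space. We bound the Du Bois invariants $b^{1,n-2}$ of the generic fibre over $S$ by the number of nilpotent tangent directions of the Kuranishi space along $S.$ A second inequality takes in the link invariants at the canonical points. If $X$ is Fano, or projective with $H^2(X,\O_X)=0,$ the singularities need not be isolated. Over generically reduced components this extends vanishing results of Namikawa, Tenie and Imagi to non-isolated singularities. For every $n\ge4$ we give examples in which the bound is attained and non-zero. We also construct a Calabi--Yau $3$-fold with one canonical singular point whose generic deformations have $b^{1,1}\ne0.$ Hence the vanishing theorems stated by Imagi, which have no reducedness hypothesis, are false in general.
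\end{abstract}

\section{Introduction}
How much do the singularities of a Calabi--Yau or Fano variety improve under a generic deformation? In dimension three the classical answer is the following.

\begin{thm}[Namikawa--Steenbrink \cite{NS}, Namikawa \cite{Nam97}]\label{thm:N}
A $\Q$-factorial projective Calabi--Yau $3$-fold with isolated canonical singularities is smoothable, provided that each singularity is smoothable and has a non-singular Kuranishi space. \qed
\end{thm}

In higher dimensions the answer involves Steenbrink's invariants \cite{St97}. A {\it good resolution} $\pi:(Y,E)\to(X,X^\sing)$ is a projective resolution which is an isomorphism over $X^\reg$ and for which $E=\pi^{-1}(X^\sing)$ is a simple normal crossing divisor. For an isolated singularity $x$ with link $L_x$ one puts
\[
b^{pq}=\dim_\C\bigl(R^q\pi_*\Om^p_Y(\log E)(-E)\bigr)_x\quad(q>0),\qquad l^{pq}=\dim_\C\gr_F^pH^{p+q}(L_x,\C).
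\]

\begin{thm}[Tenie \cite{Ten}]\label{thm:T}
Let $X$ be a compact K\"ahler $n$-fold, $n\ge3,$ with isolated log-canonical complete intersection singularities. If $\om_X\cong\O_X$ and $H^1(X,\O_X)=0,$ then $X$ deforms to a variety whose singularities have $b^{1,n-2}=0.$ If $\om_X^{-1}$ is ample, then it deforms to one whose singularities have $b^{1,n-2}=l^{1,n-2}=0.$ \qed
\end{thm}

In both theorems the Kuranishi space $\Def(X)$ is non-singular \cite{Gr97,Fr,Ten}. Imagi \cite{Im} allows $\Def(X)$ to be singular and drops the complete intersection hypothesis. He introduces the condition
\begin{equation}\label{top}
H^n(X^\reg,\C)\to H^{n+1}(X,X^\reg;\C)\text{ is surjective,}
\end{equation}
which for projective $3$-folds with isolated rational singularities is equivalent to $\Q$-factoriality \cite[Theorem 1.9]{Im}. His main assertions are these.

\begin{sta}[Imagi {\cite[Theorems 1.7, 1.8 and 1.12]{Im}}]\label{sta}
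Let $X$ be a compact K\"ahler $n$-fold, $n\ge3,$ with isolated Gorenstein log-canonical singularities. The singularities of the fibres over a Zariski dense open subset of $\Def(X)$ satisfy:
\begin{itemize}
\item[\rm(a)] $b^{1,n-2}=0$ if $\om_X\cong\O_X;$
\item[\rm(b)] $b^{1,n-2}=l^{1,n-2}=0$ if $\om_X\cong\O_X$ and \eqref{top} holds;
\item[\rm(c)] $b^{1,n-2}=l^{1,n-2}=0$ if $\om_X^{-1}$ is ample.
\end{itemize}
\end{sta}

We shall see that all three parts need a correction term. We find this term, show that it is optimal, and remove the hypothesis that the singularities are isolated.

Let $\DB^p_X$ be the $p$-th Du Bois complex of $X.$ For any point $x\in X$ put
\[
b(X,x)=\dim_\C\cH^{n-2}(\DB^1_X)_x,\qquad
c(X,x)=\begin{cases}\dim_\C\bigl(R^{n-2}\pi_*\Om^1_Y(\log E)\bigr)_x&\text{if $x$ is canonical,}\\ b(X,x)&\text{otherwise.}\end{cases}
\]
For the spaces considered below these numbers are finite, and they vanish for all but finitely many $x$ (Lemma \ref{lem:supp}). At an isolated singularity $b=b^{1,n-2}.$ At an isolated canonical singularity $c=b^{1,n-2}+l^{1,n-2};$ this is the local dual of \cite[Corollary 7.2]{Im}, see also \cite[Theorem 2.1]{FL}. Let $\sigma(X)$ be the rank of the map
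\begin{equation}\label{sigma}
H^{n-2}(Y,\Om^1_Y(\log E)\otimes\pi^*\om_X)\to\bigoplus_{x\text{ canonical}}\bigl(R^{n-2}\pi_*\Om^1_Y(\log E)\otimes\om_X\bigr)_x.
\end{equation}
We always take a small representative of $\Def(X),$ and write $X_t$ for the fibre over $t.$ For an irreducible component $S,$ with its reduced structure, put
\[
\ep(S)=\dim T_t\Def(X)-\dim S\qquad(t\in S\text{ generic}).
\]
So $\ep(S)=0$ if and only if $\Def(X)$ is generically reduced along $S.$ Our main result is

\begin{thm}\label{thm:main}
Let $X$ be a compact connected normal Gorenstein log-canonical $n$-fold, $n\ge3,$ of one of the following types:
\begin{itemize}
\item[\rm(i)] $X$ is K\"ahler, $\om_X\cong\O_X$ and the singularities are isolated;
\item[\rm(ii)] $X$ is projective, $\om_X\cong\O_X$ and $H^2(X,\O_X)=0;$
\item[\rm(iii)] $\om_X^{-1}$ is ample.
\end{itemize}
Then every irreducible component $S$ of $\Def(X)$ has a Zariski dense open subset $\De$ such that for $t\in\De$
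\begin{equation}\label{ineq}
\sum_{x\in X_t}b(X_t,x)\le\ep(S),\qquad \sum_{x\in X_t}c(X_t,x)\le\ep(S)+\sigma(X_t).
\end{equation}
We have $\sigma(X_t)=0$ if $X$ is of type {\rm(iii)}, or if it is of type {\rm(i)} and satisfies \eqref{top}.
\end{thm}

In types (ii) and (iii) there is no condition on the dimension of the singular locus, and the singularities need not be complete intersections.

\begin{cor}\label{cor:main}
Suppose in addition that $\Def(X)$ is generically reduced along $S,$ and let $t\in\De.$ Then $\cH^{n-2}(\DB^1_{X_t})=0.$ If $n=3,$ then $\cH^q(\DB^p_{X_t})=0$ for all $p$ and all $q>0.$ If $X$ is of type {\rm(iii)}, or of type {\rm(i)} with \eqref{top}, then $c(X_t,x)=0$ for every $x\in X_t.$
\end{cor}

For canonical $3$-folds the second inequality is an equality.

\begin{thm}\label{thm:eq}
Let $X$ be a projective $3$-fold with isolated canonical singularities, $\om_X\cong\O_X$ and $H^1(X,\O_X)=0.$ Then for every component $S$ and generic $t\in S$
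\[
\sum_{x\in X_t^\sing}\bigl(b^{1,1}(X_t,x)+l^{1,1}(X_t,x)\bigr)=\ep(S)+\sigma(X_t).
\]
In particular, if $X$ satisfies \eqref{top}, then the conclusion of Statement \ref{sta}{\rm(b)} holds over $S$ if and only if $\Def(X)$ is generically reduced along $S.$
\end{thm}

One would like to replace $\ep(S)$ by $0$ in \eqref{ineq}, as Statement \ref{sta} does. The next two theorems show that this is impossible in every dimension.

\begin{thm}\label{thm:A}
For every $n\ge4$ there exist a projective $n$-fold $X$ of type {\rm(i)} satisfying \eqref{top}, and one of type {\rm(iii)}, each with exactly one singular point and with the following property. Every component $S$ of $\Def(X)$ has $\ep(S)=2n,$ and every Zariski dense open subset of $S$ contains a point $t$ such that $X_t$ has exactly one singular point, at which $b^{1,n-2}=2n.$
\end{thm}

\begin{thm}\label{thm:B}
There exists a projective canonical $3$-fold $X$ with $\om_X\cong\O_X,$ $H^1(X,\O_X)=0$ and exactly one singular point, such that every Zariski dense open subset of every component of $\Def(X)$ contains a point $t$ for which $X_t$ has an isolated singularity with $b^{1,1}\ne0.$
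\end{thm}

The proof of Statement \ref{sta} breaks down in the last paragraph of the proof of \cite[Theorem 8.2]{Im}. The simultaneous resolution found there exists over a reduced stratum, whereas \cite[Lemma 8.1]{Im} needs one over the whole Kuranishi space, nilpotents included. For isolated singularities and $\ep(S)=0,$ Imagi's argument does prove the vanishing of $b^{1,n-2},$ and also that of $l^{1,n-2}$ when $X$ is canonical. These cases of Corollary \ref{cor:main} are due to him. Our examples do not contradict the smoothing statements \cite[Corollaries 1.10 and 1.13]{Im}, and we do not decide them for non-reduced $\Def(X).$ We also do not know whether there are canonical examples as in Theorem \ref{thm:B} for $n\ge4.$

The idea of comparing equisingular deformations with all first-order deformations comes from \cite{NS,Nam97,Im}. To apply it to non-isolated singularities we show that the Kodaira--Spencer classes of a generic fibre factor through $\DB^1.$ We then use local cohomology to extract the contribution of each point. Theorems \ref{thm:A} and \ref{thm:B} use hypersurfaces whose equations survive certain first-order deformations of a scroll but no deformation over a disc. Gross \cite{Gr94} used deformations of scrolls to produce reducible Kuranishi spaces. The polarizations we choose were suggested by Totaro's results on Bott vanishing for elliptic K3 surfaces \cite{Tot}. The elliptic $3$-fold behind Theorem \ref{thm:B} is familiar from F-theory \cite{MV}.

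In \S\ref{s:van} we prove the vanishing theorems we need, and in \S\ref{s:sr} we study generic fibres. Theorems \ref{thm:main} and \ref{thm:eq} are proved in \S\ref{s:main} and \S\ref{s:eq}. In \S\ref{s:hyp} we prove three lemmas on deformations of hypersurfaces. They are applied in \S\ref{s:A} and \S\ref{s:B} to prove Theorems \ref{thm:A} and \ref{thm:B}.

\section{Vanishing Theorems}\label{s:van}
Call a compact connected normal Gorenstein log-canonical $n$-fold $X,$ $n\ge3,$ {\it admissible} if it is of type (i), or if it is projective and $\om_X^{-1}$ is semi-ample. Types (ii) and (iii) are admissible. We use the following standard facts, in the classical topology \cite{DB,GNPP,St85}.
\begin{itemize}
\item The filtered complex $\DB^\bullet_X$ resolves $\C_X.$ So at each $x\in X$ there is a spectral sequence
\begin{equation}\label{ss}
E_1^{pq}=\cH^q(\DB^p_X)_x\quad\text{with}\quad E_\infty^{pq}=0\text{ for }p+q>0.
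\end{equation}
Moreover $E_1^{pq}=0$ for $p+q>\dim X.$
\item If the singularities are isolated, then $\DB^p_X\cong R\pi_*\Om^p_Y(\log E)(-E)$ for $p\ge1.$
\item The spectral sequence $\HH^q(X,\DB^p_X)\Rightarrow H^{p+q}(X,\C)$ degenerates at $E_1$ for reduced projective schemes, and for compact K\"ahler spaces with isolated singularities.
\item Log-canonical singularities of algebraic varieties are Du Bois, that is, $\O_X\cong\DB^0_X$ \cite{KK}. So are isolated Gorenstein log-canonical singularities \cite{Ish}. A Gorenstein singularity is canonical if and only if it is rational.
\end{itemize}

\begin{lem}\label{lem:supp}
Let $X$ be admissible and $q\ge1.$ The support of $\cH^q(\DB^1_X)$ has dimension at most $n-2-q.$ The same holds for the restriction of $R^q\pi_*\Om^1_Y(\log E)$ to the canonical locus of $X.$
\end{lem}
\begin{proof}
We show first that in any dimension $k\ge2$ both sheaves vanish for $q\ge k-1.$ Only $q=k-1$ needs an argument. In \eqref{ss} the differentials leaving $E^{1,k-1}$ have target zero, and the only one entering it comes from $E_1^{0,k-1}=0.$ So $E_1^{1,k-1}=E_\infty^{1,k-1}=0,$ as in \cite[\S2]{St97}. The sheaf $R^{k-1}\pi_*\Om^1_Y(\log E)$ vanishes at rational singularities by Kebekus--Schnell \cite[Theorem 1.10]{KS}. This proves the lemma for isolated singularities.

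Let $X$ be projective and $H$ a general hyperplane section. There is a distinguished triangle
\[
\O_H(-H)\to\DB^1_X\otimes^L\O_H\to\DB^1_H\to{};
\]
see \cite[Lemma 3.2]{SVV}. Hence $\cH^q(\DB^1_X)\otimes\O_H\cong\cH^q(\DB^1_H)$ for $q\ge1.$ Over the canonical locus the logarithmic conormal sequence of $\pi^{-1}(H)$ gives the same formula for $R^q\pi_*\Om^1_Y(\log E).$ For $q\le n-2,$ cut by $n-1-q$ general hyperplanes. The result has dimension $q+1,$ so by the first paragraph it misses both supports.
\end{proof}

For isolated singularities and trivial $\om_X$ the next lemma is due to Popa, Shen and Vo \cite[Proposition 5.2]{PSV}; see also \cite{Fr}.

\begin{lem}\label{lem:hodge}
Let $X$ be admissible, $x\in X$ and $q\ge1.$ Then the map
\[
\HH^q(X,\DB^1_X\otimes\om_X)\to\cH^q(\DB^1_X\otimes\om_X)_x
\]
is zero.
\end{lem}
\begin{proof}
Let $X'$ be a compact space whose Hodge spectral sequence degenerates at $E_1,$ and $x'\in X'$ a Du Bois point. We claim that every $\alpha\in\HH^q(X',\DB^1_{X'})$ has germ zero at $x'.$ Put $C=\DB^\bullet_{X'}/F^2.$ By the degeneration, the image of $\alpha$ in $\HH^{q+1}(X',C)$ comes from $H^{q+1}(X',\C).$ It is therefore locally zero. The sequence
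\[
0=\cH^q(\DB^0_{X'})_{x'}\to\cH^q(\DB^1_{X'})_{x'}\to\cH^{q+1}(C)_{x'}
\]
is exact, and the claim follows. If $\om_X\cong\O_X$ we take $X'=X.$

Otherwise choose a section of $\om_X^{-m},$ $m>0,$ which does not vanish at $x.$ Let $p:X'\to X$ be the associated cyclic cover, with its reduced structure. It is \'etale over $x.$ The $m$-th root of the section is a map $p^*\om_X\to\O_{X'}$ which is invertible over $x.$ We obtain a morphism $\DB^1_X\otimes\om_X\to Rp_*\DB^1_{X'}$ which is injective on the stalks of $\cH^q$ at $x.$ Now apply the claim to $X'.$
\end{proof}

\begin{lem}\label{lem:sigma}
If $X$ is of type {\rm(iii)}, or of type {\rm(i)} with \eqref{top}, then $\sigma(X)=0.$
\end{lem}
\begin{proof}
In type (iii) the source of \eqref{sigma} is dual to $H^2(Y,\Om^{n-1}_Y(\log E)(-E)\otimes\pi^*\om_X^{-1}).$ This vanishes by \cite[Theorem 2]{St85}, because $\om_X^{-1}$ is ample and $2+(n-1)>n.$

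In type (i) let $L$ be the union of the links. Condition \eqref{top} says that $H^n(X^\reg,\C)\to H^n(L,\C)$ is surjective. Since $L$ bounds in $X^\reg,$ Poincar\'e duality on $L$ shows that $H^{n-1}(X^\reg,\C)\to H^{n-1}(L,\C)$ is zero. Let $C$ be the complex $\O_Y\to\Om^1_Y(\log E),$ and let $\alpha\in H^{n-2}(Y,\Om^1_Y(\log E)).$ By the degeneration of the logarithmic Hodge spectral sequence, the image of $\alpha$ in $\HH^{n-1}(Y,C)$ comes from $H^{n-1}(X^\reg,\C).$ So it vanishes in $(R^{n-1}\pi_*C)_x$ for every singular point $x.$ If $x$ is canonical, then $(R^{n-2}\pi_*\O_Y)_x=0,$ and so $(R^{n-2}\pi_*\Om^1_Y(\log E))_x$ injects into $(R^{n-1}\pi_*C)_x.$
\end{proof}

\section{Simultaneous Resolutions}\label{s:sr}
We regard a class in $\Ext^1(\Om^1_X,\O_X)$ as a morphism $\Om^1_X\to\O_X[1]$ in the derived category.

\begin{lem}\label{lem:KS}
Let $\cX\to S$ be a proper flat morphism with normal fibres, where $S$ is a small representative of a reduced irreducible germ. There is a non-singular Zariski dense open subset $\De\subseteq S$ with the following property. Let $t\in\De,$ write $X=X_t,$ and let $\kappa$ be the Kodaira--Spencer class of a vector in $T_tS.$ Then for a good resolution $\pi:(Y,E)\to(X,X^\sing)$ there are commutative squares
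\[
\begin{CD}\Om^1_X@>\kappa>>\O_X[1]\\@VVV@VVV\\ \DB^1_X@>>>\DB^0_X[1]\end{CD}
\qquad\qquad
\begin{CD}\Om^1_X@>\kappa>>\O_X[1]\\@VVV@VVV\\ R\pi_*\Om^1_Y(\log E)@>>>R\pi_*\O_Y[1]\end{CD}
\]
whose vertical arrows are the natural ones.
\end{lem}
\begin{proof}
Take a good resolution $(\cY,\cE)$ and a cubical hyperresolution $\cX_\bullet$ of $\cX.$ The latter is built from finitely many resolutions and closed subspaces \cite{GNPP}. By generic flatness and generic smoothness there is a non-singular Zariski dense open $\De$ over which all these data restrict to data of the same kind on each fibre, and over which $\cY,$ the strata of $\cE$ and the $\cX_i$ are smooth.

For $t\in\De$ let $X_\bullet$ be the induced hyperresolution of $X.$ Pull-back of forms maps the exact sequence
\[
0\to\O_X\otimes T_t^*S\to\Om^1_\cX|_X\to\Om^1_X\to0
\]
to each of the exact sequences
\begin{gather*}
0\to\O_{X_\bullet}\otimes T_t^*S\to\Om^1_{\cX_\bullet}|_{X_\bullet}\to\Om^1_{X_\bullet}\to0,\\
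0\to\O_Y\otimes T_t^*S\to\Om^1_\cY(\log\cE)|_Y\to\Om^1_Y(\log E)\to0.
\end{gather*}
Take derived direct images on $X,$ compare the connecting morphisms, and contract with the given tangent vector.
\end{proof}

We check next that the hypotheses of Theorem \ref{thm:main} pass to the generic fibres. For type (i) compare \cite[\S\S4--6]{Im}.

\begin{lem}\label{lem:open}
Let $X$ and $S$ be as in Theorem \ref{thm:main}. For $t$ in a Zariski dense open subset of $S$ the following hold.
\begin{itemize}
\item[\rm(a)] $X_t$ is of the same type as $X.$
\item[\rm(b)] If $X$ is of type {\rm(i)} and satisfies \eqref{top}, then so does $X_t.$
\item[\rm(c)] The reduction of $\Def(X_t)$ is non-singular. Its tangent space is the Kodaira--Spencer image of $T_tS,$ and has codimension $\ep(S)$ in $\Ext^1(\Om^1_{X_t},\O_{X_t}).$
\end{itemize}
\end{lem}
\begin{proof}
(a) Being normal, being Gorenstein, having isolated singularities, the ampleness of $\om^{-1}$ and the vanishing of $H^2(\O)$ are open conditions. Over the open set of Lemma \ref{lem:KS} the discrepancies are constant. Take an arc in $S$ through the origin which meets this set. By inversion of adjunction \cite{Kaw,Fuj} the total space over the arc is log-canonical near $X.$ So the generic fibre is log-canonical.

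Suppose $\om_X\cong\O_X.$ As $X$ is Du Bois, the maps $H^q(X,\C)\to H^q(X,\O_X)$ are surjective. So the higher direct images of the structure sheaf of the family are locally free and commute with base change \cite{DBJ}. By duality the generator of $\om_X$ extends to the nearby fibres. In type (ii) an ample line bundle extends because $H^2(X,\O_X)=0.$

In type (i) we have $R^1\pi_*\O_Y=0,$ since the singularities are isolated of depth $\ge3.$ Hence $\gr^0_FH^2(X,\C)=H^2(X,\O_X)$ injects into $H^2(Y,\O_Y).$ Thus $H^2(X,\C)$ has no part of Hodge type $(0,0),$ so that $H^2(X,\C)=F^1+\overline{F^1}.$ This means that $H^2(X,\R)\to H^2(X,\O_X)$ is surjective. Under this condition small deformations of a compact K\"ahler space are K\"ahler \cite{Bing}.

(b) Remove small conical neighbourhoods of the singular points of $X.$ What remains is a compact manifold $N\simeq X^\reg$ with boundary $L.$ Topologically $X_t=N\cup_LM_t,$ where the interior of $M_t$ is Stein. So $H^{n+1}(M_t)=0,$ and the composite
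\[
H^n(N)\to H^n(L)\to H^{n+1}(M_t,L)=H^{n+1}(X_t,N)
\]
is surjective. Hence $H^{n+1}(X_t,N)\to H^{n+1}(X_t)$ is zero. The map $H^{n+1}(X_t,X_t^\reg)\to H^{n+1}(X_t)$ factors through it, which gives \eqref{top} for $X_t.$

(c) Let $t$ be a non-singular point of $S$ which lies on no other component and at which $\dim T_t\Def(X)$ is minimal. By openness of versality \cite{Fl1}, the germ $(\Def(X),t)$ is the product of $\Def(X_t)$ and a non-singular germ. This gives (c).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}
Theorem \ref{thm:main} follows from Lemmas \ref{lem:sigma} and \ref{lem:open} and the next proposition, which applies to arbitrary families.

\begin{prop}\label{prop:main}
In the situation of Lemma \ref{lem:KS} let $t\in\De$ and suppose that $X=X_t$ is admissible. Let $e$ be the codimension of the Kodaira--Spencer image of $T_tS$ in $\Ext^1(\Om^1_X,\O_X).$ Then
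\[
\sum_xb(X,x)\le e,\qquad\sum_xc(X,x)\le e+\sigma(X).
\]
\end{prop}
\begin{proof}
Define $K$ and $K'$ by the distinguished triangles
\begin{gather*}
\Om^1_X\otimes\om_X\to\DB^1_X\otimes\om_X\to K\to{},\\
\Om^1_X\otimes\om_X\to R\pi_*\Om^1_Y(\log E)\otimes\om_X\to K'\to{}.
\end{gather*}
The natural map $\DB^1_X\to R\pi_*\Om^1_Y(\log E)$ extends to a morphism from the first triangle to the second.

The sheaves $\cH^q(K)$ vanish for $q<-1,$ and their supports have dimension at most $n-2-q.$ For $q\ge1$ this is Lemma \ref{lem:supp}, and for $q\le0$ it holds because $\dim X^\sing\le n-2.$ Consider the spectral sequence $H^p_x(\cH^q(K))\Rightarrow\HH^{p+q}_x(K).$ Its term $E_2^{0,n-2}$ is the whole stalk $\cH^{n-2}(K)_x.$ The differential $d_r$ maps this term to a subquotient of $H^r_x(\cH^{n-1-r}(K)),$ which is zero because the support has dimension less than $r.$ So the edge map
\begin{equation}\label{edge}
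\HH^{n-2}_x(K)\to\cH^{n-2}(K)_x=\cH^{n-2}(\DB^1_X\otimes\om_X)_x
\end{equation}
is surjective. In the same way, at a canonical point $x$ the map
\begin{equation}\label{edge'}
\HH^{n-2}_x(K')\to\cH^{n-2}(K')_x=\bigl(R^{n-2}\pi_*\Om^1_Y(\log E)\otimes\om_X\bigr)_x
\end{equation}
is surjective.

Let $\Sigma,\Sigma'\subset X$ be disjoint finite sets, with $\Sigma'$ consisting of canonical points. Put $H=H^{n-1}(X,\Om^1_X\otimes\om_X).$ The connecting homomorphisms give maps
\[
\delta:\bigoplus_{x\in\Sigma}\HH^{n-2}_x(K)\to H,\qquad\delta':\bigoplus_{x\in\Sigma'}\HH^{n-2}_x(K')\to H.
\]
Denote their images by $A$ and $A'.$

By Serre duality $\Ext^1(\Om^1_X,\O_X)=H^*,$ a class $\kappa$ acting as the induced map $H\to H^n(X,\om_X)=\C.$ Suppose that $\kappa$ comes from $T_tS.$ Since $\O_X\cong\DB^0_X,$ Lemma \ref{lem:KS} shows that $\kappa$ factors through $\DB^1_X.$ So it annihilates $A.$ Near a canonical point $x$ we have $\O_X\cong R\pi_*\O_Y,$ so there $\kappa$ factors through $R\pi_*\Om^1_Y(\log E).$ Hence the composite
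\[
\HH^{n-2}_x(K')\to H^{n-1}_x(\Om^1_X\otimes\om_X)\xrightarrow{\ \kappa\ }H^n_x(\om_X)
\]
is zero, and $\kappa$ annihilates $A'.$ Therefore
\begin{equation}\label{upper}
\dim(A+A')\le e.
\end{equation}

If $\delta(a)=0,$ then the image of $a$ in $\HH^{n-2}(X,K)$ comes from $\HH^{n-2}(X,\DB^1_X\otimes\om_X).$ By Lemma \ref{lem:hodge} all its germs vanish. So the sum of the surjections \eqref{edge} over $\Sigma$ factors through $A,$ and
\begin{equation}\label{lower1}
\dim A\ge\sum_{x\in\Sigma}b(X,x).
\end{equation}

If $\delta'(a')=\delta(a),$ then the difference of the images of $a'$ and $a$ in $\HH^{n-2}(X,K')$ comes from the source of \eqref{sigma}. The germs of $a$ at the points of $\Sigma'$ are zero. So the image of $a'$ under the sum of the surjections \eqref{edge'} lies in a fixed subspace of dimension at most $\sigma(X).$ Hence
\begin{equation}\label{lower2}
\dim(A+A')/A\ge\sum_{x\in\Sigma'}c(X,x)-\sigma(X).
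\end{equation}

For the first inequality let $\Sigma$ be the set of points with $b\ne0$ and $\Sigma'=\emptyset,$ and combine \eqref{upper} with \eqref{lower1}. For the second let $\Sigma$ and $\Sigma'$ be the sets of non-canonical and of canonical points with $c\ne0,$ and combine \eqref{upper}--\eqref{lower2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Only the assertion for $n=3$ needs proof. In \eqref{ss} we already know that $E_1^{pq}=0$ for $q>0,$ except possibly for $E_1^{2,1}.$ All differentials entering or leaving this term are then zero, so it vanishes too.
\end{proof}

\section{Proof of Theorem \ref{thm:eq}}\label{s:eq}
The nearby fibres have rational singularities \cite{Elk}, so they satisfy the hypotheses on $X.$ We now write $X$ for a generic fibre over $S.$ Use the notation of the proof of Proposition \ref{prop:main} with $\Sigma=\emptyset$ and $\Sigma'=X^\sing.$ As $K'$ has finite support, we have an exact sequence
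\[
H^1(Y,\Om^1_Y(\log E))\to\bigoplus_x\bigl(R^1\pi_*\Om^1_Y(\log E)\bigr)_x\xrightarrow{\ \delta'\ }H^2(X,\Om^1_X)\to H^2(Y,\Om^1_Y(\log E)).
\]
So $\dim A'=\sum c(X,x)-\sigma(X).$ By \eqref{upper} and Lemma \ref{lem:open}(c), it suffices to show that every $\kappa\in\Ext^1(\Om^1_X,\O_X)$ annihilating $A'$ is tangent to an arc in $\Def(X).$

Let $X'\to X$ be a projective crepant birational morphism with $X'$ terminal \cite{Reid}. It is an isomorphism over $X^\reg.$ The complex $R\pi_*\Om^1_Y(\log E)$ does not depend on the good resolution, so we may assume that $\pi$ factors through $\pi':Y\to X'.$ The functional $\kappa$ factors through $H^2(Y,\Om^1_Y(\log E)).$ By duality it is therefore induced by a morphism $\Om^1_Y(\log E)\to\om_Y[1].$ The composite
\[
\kappa':\Om^1_{X'}\to R\pi'_*\Om^1_Y(\log E)\to R\pi'_*\om_Y[1]\cong\O_{X'}[1]
\]
agrees with $\kappa$ over $X^\reg.$

The deformations of the terminal Calabi--Yau $3$-fold $X'$ are unobstructed \cite{Nam94}, so $\kappa'$ is tangent to an arc. Since $X$ and $X'$ have rational singularities, the family over this arc contracts to a deformation of $X$ \cite[Proposition 11.4]{KM}. Its Kodaira--Spencer class agrees with $\kappa$ over $X^\reg.$ A first-order deformation of a normal space is determined by its restriction to the regular locus, so this class is $\kappa.$

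The last assertion of the theorem follows because \eqref{top} implies $\sigma(X_t)=0.$ \qed

\section{Deformations of Hypersurfaces}\label{s:hyp}
A {\it formal deformation} will mean a compatible system of deformations over the rings $\C[s]/(s^{k+1}).$ For projective varieties the algebraic and analytic notions agree. In the first two lemmas we use the Zariski topology. The first is a variant of Horikawa's costability theorem \cite{Hor}.

\begin{lem}\label{lem:emb}
Let $P$ be a projective manifold of dimension $\ge4$ with $H^1(P,\O_P)=H^2(P,\O_P)=0.$ Let $W\subset P$ be a hypersurface and $\Ga\subset W$ a curve such that $U=W\setminus\Ga$ is non-singular. Suppose that
\begin{itemize}
\item[\rm(a)] $H^2(P,\Th_P(-W))=0;$
\item[\rm(b)] the composite $H^2_\Ga(W,\Th_P|_W)\to H^2(W,\Th_P|_W)\to H^3(P,\Th_P(-W))$ is injective.
\end{itemize}
Then every first-order or formal deformation of $U$ is the restriction of a deformation $\cW\subset\cP$ of the pair $W\subset P.$
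\end{lem}
\begin{proof}
By (a), the map $H^i(P,\Th_P)\to H^i(W,\Th_P|_W)$ is surjective for $i=1$ and injective for $i=2.$ By (b), the group $H^2_\Ga(W,\Th_P|_W)$ injects into $H^2(W,\Th_P|_W)$ and meets the image of $H^2(P,\Th_P)$ trivially. The local cohomology sequence now shows that
\[
H^i(P,\Th_P)\to H^i(U,\Th_P|_U)
\]
is surjective for $i=1$ and injective for $i=2.$

Let $\cU_k$ be the given deformation modulo $s^{k+1}.$ Suppose that we have a deformation $\cU_{k-1}\to\cP_{k-1}$ of the inclusion. The obstructions to extending $\cU_{k-1}$ and $\cP_{k-1}$ have the same image in $H^2(U,\Th_P|_U).$ The first is zero, so $\cP_{k-1}$ extends to some $\cP_k.$ The obstruction to extending the morphism lies in $H^1(U,\Th_P|_U).$ It is removed by changing $\cP_k$ by a class in $H^1(P,\Th_P).$

Thus $\cU_k$ becomes a relative Cartier divisor in $\cP_k\setminus\Ga.$ The bundle $\O_P(W)$ extends to $\cP_k.$ As $\Ga$ has codimension $\ge3$ in $P,$ we have $H^1(P\setminus\Ga,\O_P)=0.$ So on $\cP_k\setminus\Ga$ this extension is isomorphic to $\O(\cU_k).$ The equation of $\cU_k$ extends uniquely across $\Ga$ and defines $\cW_k.$
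\end{proof}

For $m\ge2$ and $r\ge1$ consider the scroll
\[
P(m,r)=\operatorname{Proj}_{\P^1}\operatorname{Sym}\bigl(\O(-m)\oplus\O^{r}\bigr).
\]
It has bihomogeneous coordinates $t_0,t_1$ of degree $(1,0),$ $x_1,\dots,x_r$ of degree $(0,1),$ and $x_0$ of degree $(m,1).$ The open set $x_0\ne0$ is the total space of $\O(-m)^r.$ The extensions
\[
0\to\O(-m)\to\cE_\eta\to\O^r\to0,\qquad\eta\in H^1(\P^1,\O(-m))^r=H^1(P(m,r),\Th),
\]
give a family of scrolls with non-singular base and bijective Kodaira--Spencer map. This family is therefore semi-universal. Line bundles on $P(m,r)$ extend uniquely to its deformations.

Let $0\le e<m$ and $e<d\le N.$ A section of $\O(e+m(N-d),N)$ has the form
\[
\Psi=\sum_{j=d}^Nx_0^{N-j}F_j(t_0,t_1,x_1,\dots,x_r),\qquad\deg F_j=(e+m(j-d),j).
\]

\begin{lem}\label{lem:scroll}
Suppose that $\Psi$ extends to a non-trivial formal deformation of $P(m,r).$ Then $F_d\in J^{d-e}$ for an ideal $J$ generated by fewer than $r$ linear forms in $x_1,\dots,x_r.$ In particular, if $r=1$ then $F_d=0.$
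\end{lem}
\begin{proof}
The deformation is given by an extension class $s^k\eta,$ where $k\ge1$ and $\eta$ is a power series in $s$ with $\eta(0)\ne0.$ Represent $\eta$ by a \v Cech cocycle on the two standard charts of $\P^1,$ and put $x_0=1.$ The extension of $\Psi$ is then a pair of polynomials $\Psi',\Psi''$ in $x=(x_1,\dots,x_r),$ one over each chart, such that
\[
\Psi'(x)=\Psi''(x+s^k\eta).
\]
Their parts $\Psi'_j,\Psi''_j$ of degree $j$ in $x$ have coefficients in $\O(e+m(j-d))[[s]].$

We claim that $\Psi'_j$ and $\Psi''_j$ are divisible by $s^{k(d-j)}$ for $j\le d.$ This is trivial for $j=d,$ and we use descending induction. By Taylor's formula
\[
\Psi'_j-\Psi''_j=\sum_{i>j}\frac{s^{k(i-j)}}{(i-j)!}\,\partial_\eta^{\,i-j}\Psi''_i.
\]
By induction the right-hand side is divisible by $s^{k(d-j)}.$ So modulo $s^{k(d-j)}$ the coefficients of $\Psi'_j$ and $\Psi''_j$ glue to global sections of $\O(e+m(j-d)).$ For $j<d$ this bundle has negative degree, which proves the claim.

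Hence $s^{-kd}\Psi'(s^kx)$ and $s^{-kd}\Psi''(s^kx)$ have no poles at $s=0.$ Their values at $s=0$ are polynomials of degree at most $d,$ with part $F_d$ in degree $d.$ They correspond to each other under translation by $\eta(0).$ In other words, $F_d\in H^0(\operatorname{Sym}^d(\O^r)(e))$ lifts to a section of $\operatorname{Sym}^d(\cE_{\eta(0)})(e).$

The bundle $\cE_{\eta(0)}$ has no summand of positive degree. As the extension does not split, $r'=h^0(\cE_{\eta(0)})<r.$ So $\cE_{\eta(0)}\cong\O^{r'}\oplus\mathcal N,$ where $\mathcal N$ is a sum of line bundles of negative degree. For $i>e$ the bundle $\operatorname{Sym}^i(\mathcal N)(e)$ has no sections. Every term of the lift of $F_d$ therefore has at least $d-e$ factors from $\O^{r'}.$ Let $J$ be generated by the image of $H^0(\O^{r'})$ in $H^0(\O^r).$
\end{proof}

\begin{lem}\label{lem:dense}
Let $X$ be a fibre of a proper flat family over a complex space $V.$ Suppose that every formal deformation of $X$ is induced by a formal arc in $V.$ Then every Zariski dense open subset $\De$ of a component $S$ of $\Def(X)$ contains a point $t$ such that $X_t$ is isomorphic to a fibre over $V.$
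\end{lem}
\begin{proof}
Choose an arc $\gamma:\mathbb D\to S$ through the origin with $\gamma(\mathbb D\setminus\{0\})\subset\De.$ The isomorphisms between the fibres over $\gamma$ and the fibres over $V$ form a complex space over $\mathbb D\times V,$ open in a relative Douady space. By hypothesis its projection to $\mathbb D$ has a formal section. By Artin's approximation theorem \cite{Art} it has a convergent one. Take $t=\gamma(s)$ for small $s\ne0.$
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{s:A}
Let $n\ge4.$ Put $P=P(3,n),$ $Q=\P^1\times\P^{n-1}$ and $M=\O_Q(3,1).$ Choose forms $F$ and $G$ on $Q,$ of bidegrees $(2,n)$ and $(5,n+1),$ such that the schemes $Z=\{F=0\}$ and $C=\{F=G=0\}$ are non-singular of codimensions one and two. Then $Z$ is a Calabi--Yau manifold of dimension $n-1.$ Define $W=\{\Psi=0\}\subset P$ by
\[
\Psi=x_0F+G\quad\text{(Calabi--Yau case)},\qquad\Psi=F\quad\text{(Fano case)}.
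\]
These equations form a Zariski open subset $V$ of $H^0(P,\O(5,n+1))$ or of $H^0(P,\O(2,n)).$ As $\om_P=\O(-5,-n-1),$ the sheaf $\om_W$ is $\O_W$ or $\O_W(-3,-1)$ respectively.

The linear system $|\O_P(3,1)|$ is free. It contracts the curve $\Ga=\{x_1=\dots=x_n=0\}$ and embeds its complement. Let $W\to X$ be the Stein factorization of its restriction to $W,$ and $x\in X$ the image of $\Ga.$

The blow-up of $P$ along $\Ga$ is a $\P^1$-bundle over $Q.$ Let $Y$ be the strict transform of $W.$ In the Calabi--Yau case $Y$ is the blow-up of $Q$ along $C,$ and in the Fano case it is a $\P^1$-bundle over $Z.$ In both cases $\pi:Y\to X$ is a good resolution with exceptional divisor $Z,$ and $\O_Z(-Z)=M|_Z.$

We have $H^i(Z,M^j)=0$ for $j\ge0$ and $0<i<n-1.$ So $R^i\pi_*\O_Y=0$ for $0<i<n-1,$ and $X$ is Cohen--Macaulay. Since $\om_W$ descends to $X,$ the variety $X$ is Gorenstein, and $\om_X$ is trivial or anti-ample. By adjunction $Z$ has discrepancy $-1.$ Thus $X$ is of type (i) or (iii), and $x$ is its only singular point. As $R^1\pi_*\O_Y=0,$ the contraction commutes with base change \cite[Proposition 11.4]{KM}, so the varieties $X$ form a flat family over $V.$

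\begin{lem}\label{lem:Ab}
We have $b^{1,n-2}(X,x)\ge2n.$
\end{lem}
\begin{proof}
Put $\mathcal F=\Om^1_Y(\log Z)|_Z,$ which is an extension of $\O_Z$ by $\Om^1_Z.$ By Kodaira--Nakano vanishing $H^{n-1}(Z,\mathcal F\otimes M^j)=0$ for $j\ge1.$ So $R^{n-1}\pi_*\Om^1_Y(\log Z)(-2Z)=0,$ and
\[
b^{1,n-2}\ge h^{n-2}(Z,\mathcal F\otimes M)=h^{n-2}(Z,\Om^1_Z\otimes M)=h^1(Z,\Th_Z\otimes M^{-1}).
\]
The bundles $\O_Q(-1,n-1)$ and $\O_Q(-3,-1)$ have no cohomology, and hence neither has $N_{Z/Q}\otimes M^{-1}=\O_Z(-1,n-1).$ The bundle
\[
\Th_Q(-Z)\otimes M^{-1}=\O_Q(-3,-n-1)\oplus\bigl(\O_{\P^1}(-5)\boxtimes\Th_{\P^{n-1}}(-n-1)\bigr)
\]
has cohomology only in degree $n.$ Therefore
\[
H^1(Z,\Th_Z\otimes M^{-1})=H^1(Q,\Th_Q\otimes M^{-1})=H^1(\O_{\P^1}(-3))\otimes H^0(\Th_{\P^{n-1}}(-1)),
\]
which has dimension $2n.$
\end{proof}

\begin{lem}\label{lem:Adef}
Every formal deformation of $X$ is induced by a formal arc in $V.$ The Kodaira--Spencer image of $T_\Psi V$ has codimension at most $2n.$
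\end{lem}
\begin{proof}
We verify the hypotheses of Lemma \ref{lem:emb}. On a fibre $\P^n$ of $P\to\P^1,$ the bundle $\Th_P(-W)$ is an extension of $\O(-N)$ by $\Th_{\P^n}(-N),$ with $N=n$ or $n+1.$ These have no cohomology in degrees below $n-1\ge3,$ which gives (a). The curve $\Ga$ has codimension $n-1\ge3$ in the Cohen--Macaulay variety $W.$ So $H^2_\Ga(W,\Th_P|_W)=0,$ which gives (b).

Restrict a formal deformation of $X$ to $U=X\setminus\{x\}=W\setminus\Ga,$ and extend it to $\cW\subset\cP.$ Suppose that $\cP$ is non-trivial. Lemma \ref{lem:scroll} with $(m,r,e,d)=(3,n,2,n)$ gives $F\in J^{n-2}\subseteq J^2.$ Then $Z$ is singular along the non-empty zero set of $J$ in $Q,$ a contradiction. So $\cP$ is trivial, and $\cW$ is given by a formal arc in $V.$ Since $X$ is normal, a deformation of $X$ over an Artin ring is determined by its restriction to $U.$ This proves the first assertion.

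Every first-order deformation of $X$ comes likewise from one of the pair $W\subset P.$ If its class in $H^1(P,\Th_P)\cong\C^{2n}$ is zero, it comes from $T_\Psi V.$ This proves the second assertion.
\end{proof}

Let $S$ be a component of $\Def(X).$ Take any Zariski dense open subset of $S,$ and shrink it so that Theorem \ref{thm:main} and Lemma \ref{lem:open}(c) hold on it. By Lemmas \ref{lem:dense} and \ref{lem:Adef} it contains a point $t$ such that $X_t$ is a member of the family over $V.$ Apply Lemmas \ref{lem:Ab} and \ref{lem:Adef} to this member, whose singular point we call $x_t.$ As $V$ is reduced, we obtain
\[
2n\le b^{1,n-2}(X_t,x_t)\le\ep(S)\le2n.
\]

It remains to verify \eqref{top} in the Calabi--Yau case. By the Gysin sequence and the hard Lefschetz theorem, $H^n(L_x)$ is the primitive part of $H^{n-1}(Z).$ The image of $H^n(U)$ in it is the kernel of the Gysin map $H^{n-1}(Z)\to H^{n+1}(Y),$ which is the orthogonal complement of the image of $H^{n-1}(Y).$ So it suffices to show that the image of $H^{n-1}(Y)$ lies in $c_1(M)H^{n-3}(Z).$

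By the Lefschetz hyperplane theorem $H^{n-3}(C)=H^{n-3}(Q).$ The blow-up formula then shows that $H^{n-1}(Y)$ and $H^{n-1}(Q)$ have the same image in $H^{n-1}(Z).$ Finally $H^{n-1}(Q)=c_1(M)H^{n-3}(Q)$: both sides are zero for even $n,$ and both have dimension two for odd $n\ge5.$ \qed

\begin{rmk}
In these examples $l^{1,n-2}=h^1(Z,\Th_Z)>0,$ while $b^{1,n-2}=\ep(S)$ and $\sigma=0.$ So the link invariants of non-canonical points cannot be added to the left of \eqref{ineq}.

Statement \ref{sta}(c) fails for $n=3$ too. The anticanonical cone over $\mathbb F_1$ has $l^{1,1}=1,$ and its Kuranishi space is $\operatorname{Spec}\C[s]/(s^2)$ \cite{Alt}. So every nearby fibre of the projective cone has the same singularity.
\end{rmk}

\section{Proof of Theorem \ref{thm:B}}\label{s:B}
Let $B=P(9,1),$ the Hirzebruch surface $\mathbb F_9.$ Write $z=x_1,$ and let $C_0=\{z=0\}$ be the negative section. Then $\om_B^{-1}=\O(11,2)$ has degree $-7$ on $C_0.$ Putting $x_0=1,$ we may write sections $f$ of $\om_B^{-4}$ and $g$ of $\om_B^{-6}$ as
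\[
f=\sum_{j=4}^8f_jz^j,\qquad g=\sum_{j=5}^{12}g_jz^j,
\]
where $f_j$ and $g_j$ are forms in $t_0,t_1$ of degrees $9j-28$ and $9j-42.$ In particular $g_5$ is a cubic. Let $p:W\to B$ be the Weierstrass fibration
\[
v^2=u^3+fu+g,
\]
and $D\cong B$ its zero section, whose normal bundle is $\om_B.$ The variety $W$ is an anticanonical hypersurface in a toric $\P^2$-bundle $P\to B.$ So $\om_W\cong\O_W$ and $H^1(W,\O_W)=0.$ It contains the curve $\Ga=\{z=u=v=0\}\cong\P^1,$ whose normal bundle in $P$ is $\O(-9)\oplus\O(-14)\oplus\O(-21).$

Let $V$ be the set of pairs $(f,g)$ such that $U=W\setminus\Ga$ is non-singular, $g_5$ has three distinct zeros, and $f_4$ vanishes at none of them. This is a non-empty Zariski open set. Indeed, $|\om_B^{-6}|$ is free away from $C_0,$ so Bertini's theorem applies there, and over $C_0$ the map $p$ is smooth away from $\Ga.$

Fix $(f,g)\in V,$ and let $p_1,p_2,p_3\in\Ga$ be the zeros of $g_5.$ Near $p_i$ we use coordinates $(t,z,u,v)$ with weights $(1,1,2,3),$ where $t$ is a local coordinate on $\P^1.$ After replacing $t$ by a linear combination of $t$ and $z,$ the equation of $W$ is
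\begin{equation}\label{Phi}
\Phi=\Phi_0+(\text{terms of weight}>6),\qquad\Phi_0=v^2-u^3-\lambda uz^4-tz^5,\quad\lambda\ne0.
\end{equation}

\begin{lem}\label{lem:BX}
The singularities of $W$ are canonical. There is a birational morphism $W\to X$ to a normal projective variety which contracts $\Ga$ and no other curve.
\end{lem}
\begin{proof}
At a point of $\Ga$ other than the $p_i,$ the fibre of $W\to\P^1$ has an $E_8$ singularity. So $W$ has a rational singularity there \cite{Elk}. For the same reason the normal graded hypersurface $\Phi_0=0$ has rational singularities away from the origin. Its $a$-invariant is $6-7<0,$ so by the Flenner--Watanabe criterion \cite{Fl2} the origin is a rational singularity too. By \eqref{Phi} the germ $(W,p_i)$ is a small deformation of it, and is therefore rational \cite{Elk}. Being Gorenstein, $W$ is canonical.

Let $\rho:W\to\P(1,1,9)$ be the composite of $p$ with the contraction of $C_0.$ The only curve in $D$ contracted by $\rho$ is $C_0,$ and $D\cdot C_0=7.$ So $D$ is $\rho$-nef and $\rho$-big. By the relative base point free theorem it is $\rho$-semi-ample. The resulting morphism $W\to X$ contracts exactly the complete curves in $p^{-1}(C_0)\setminus D.$ This surface has the equation $v^2=u^3.$ Its normalization is the total space of $\O_{\P^1}(-7),$ so its only complete curve is $\Ga.$
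\end{proof}

Let $x\in X$ be the image of $\Ga.$ As the contraction is small, $X$ is canonical, $\om_X\cong\O_X$ and $H^1(X,\O_X)=0.$ The point $x$ is its only singular point. Since $W$ and $X$ have rational singularities, the varieties $X$ form a flat family over $V$ \cite[Proposition 11.4]{KM}.

\begin{lem}\label{lem:Bb}
We have $b^{1,1}(X,x)\ne0.$
\end{lem}
\begin{proof}
Suppose that $b^{1,1}=0.$ Then $E_1^{1,1}=E_1^{0,2}=0$ in \eqref{ss}, so $d:E_1^{2,0}\to E_1^{3,0}=\om_{X,x}$ is surjective. Hence the volume form $\Om$ is the differential of a holomorphic $2$-form on a punctured neighbourhood of $x.$ Write this $2$-form as $\iota_\xi\Om.$ Then $\xi$ is a vector field with $\mathcal L_\xi\Om=\Om.$ Since $W$ is normal, $\xi$ extends to a neighbourhood of $\Ga$ in $W.$ It is tangent to $\Ga=W^\sing.$

We claim that no non-zero weighted homogeneous vector field
\[
\zeta=\alpha\partial_t+\beta\partial_z+\gamma\partial_u+\delta\partial_v
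\]
of weight $\le0$ annihilates $\Phi_0.$ For such a field $\alpha$ and $\beta$ involve only $t$ and $z,$ and $\gamma$ is free of $v$ and at most linear in $u.$ Suppose that
\[
\zeta\Phi_0=2v\delta-(3u^2+\lambda z^4)\gamma-(4\lambda uz^3+5tz^4)\beta-z^5\alpha=0.
\]
The terms containing $v$ give $\delta=0.$ The terms divisible by $u^2$ give $\gamma=0.$ As $\lambda\ne0,$ the terms containing $u$ then give $\beta=0.$ So $\alpha=0$ as well, which proves the claim.

Near $p_i$ lift $\xi$ to a vector field on $P$ with $\xi\Phi=h\Phi.$ Let $\theta=t\partial_t+z\partial_z+2u\partial_u+3v\partial_v$ and $a=h(p_i)/6.$ All terms of $(\xi-a\theta)\Phi$ have weight greater than $6.$ By the claim, all terms of $\xi-a\theta$ have positive weight.

Up to a unit $\Om$ is the residue of $dt\wedge dz\wedge du\wedge dv/\Phi.$ Evaluating $\mathcal L_\xi\Om=\Om$ at $p_i,$ where $\xi$ vanishes, we get
\[
1=(\operatorname{div}\xi-h)(p_i)=7a-6a=a.
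\]
So $\xi|_\Ga=(t+O(t^2))\partial_t$ has a simple zero at each of $p_1,p_2,p_3.$ This is impossible for a vector field on $\P^1.$
\end{proof}

\begin{lem}\label{lem:Bdef}
Every formal deformation of $X$ is induced by a formal arc in $V.$
\end{lem}
\begin{proof}
We verify the hypotheses of Lemma \ref{lem:emb}. We have $\Th_P(-W)\cong\Om^3_P,$ and $H^2(P,\Om^3_P)=0$ because $P$ is toric. This is (a).

Let $I\subset\O_W$ be the ideal of $\Ga.$ By formal duality \cite[III, Theorem 3.3]{Har}, the map in (b) is dual to the restriction
\begin{equation}\label{res}
H^1(P,\Om^1_P)\to\varprojlim_j H^1(W,\Om^1_P\otimes\O_W/I^j).
\end{equation}
Now $\Om^1_P|_\Ga=\O(-2)\oplus\O(9)\oplus\O(14)\oplus\O(21),$ and for $j\ge1$ the sheaf $I^j/I^{j+1}$ is a quotient of a sum of line bundles on $\Ga$ of degree $\ge9.$ So $H^1(\Ga,\Om^1_P\otimes I^j/I^{j+1})=0$ for $j\ge1.$ The target of \eqref{res} is therefore $H^1(\Ga,\Om^1_\Ga)=\C.$ The Chern class of an ample bundle has non-zero image in it. So \eqref{res} is surjective, which is (b).

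Restrict a formal deformation of $X$ to $U,$ and extend it to $\cW\subset\cP.$ The higher direct images of $\O_P$ on $B$ vanish, so $P\to B$ extends to a morphism from $\cP$ to a formal deformation $\mathcal B$ of $B.$ The induced morphism $\cW\to\mathcal B$ is flat because $W\to B$ is. As $H^0(B,\om_B)=H^1(B,\om_B)=0,$ the divisor $D$ extends uniquely to $\cW,$ and its extension is a section of $\cW\to\mathcal B.$

A flat family of integral curves of arithmetic genus one, with a section in its smooth locus, has a Weierstrass form \cite{Del}. So $\cW$ is a Weierstrass fibration over $\mathcal B$ whose coefficients extend $f$ and $g.$ Apply Lemma \ref{lem:scroll} to $\Psi=g$ with $(m,r,e,d,N)=(9,1,3,5,12).$ Since $g_5\ne0,$ the deformation $\mathcal B$ is trivial. Thus $\cW$ is given by a formal arc in $V.$ This arc induces the given deformation on $U,$ and hence on the normal variety $X.$
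\end{proof}

Lemma \ref{lem:Bb} applies to every member of the family over $V.$ So Theorem \ref{thm:B} follows from Lemmas \ref{lem:dense} and \ref{lem:Bdef}. \qed

\end{document}
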